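\documentclass[letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Drm}{\mathrm{D}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\fin}{\mathrm{f}}
\newcommand{\we}{\simeq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hoh}{H}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\Gscr}{\mathscr{G}}
\newcommand{\Jscr}{\mathscr{J}}
\newcommand{\Kscr}{\mathscr{K}}
\newcommand{\Nscr}{\mathscr{N}}
\newcommand{\Qscr}{\mathscr{Q}}
\newcommand{\Tscr}{\mathscr{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
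\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\pfrak}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Which covers detect the telescope conjecture?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the morphisms of noetherian schemes along which the telescope conjecture for linear categories descends. They are the surjections which, over each point of characteristic zero, are somewhere injective on the odd homology of the cotangent complex. In particular, over a noetherian base the conjecture is fpqc local, and in positive characteristic it can be checked on fibers. In characteristic zero it does not descend along nilpotent thickenings or along resolutions of singularities.

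\paragraph{Key Words}
Telescope conjecture, descent, compact generation, cotangent complex.

\paragraph{Mathematics Subject Classification 2020}
Primary: 18G80, 14F08. Secondary: 13D03, 16E45, 18N60.
\end{abstract}

\section{Introduction}

A localizing subcategory $\Kscr$ of a compactly generated triangulated category $\Tscr$ is \emph{smashing} if the quotient functor $\Tscr\to\Tscr/\Kscr$ has a right adjoint that commutes with coproducts. Any set of compact objects generates a smashing subcategory, and we call the subcategories obtained in this way \emph{finite}.

\begin{conjecture}[Telescope conjecture]
Every smashing subcategory of $\Tscr$ is finite.
\end{conjecture}

Whether this is true depends on $\Tscr$. It holds for the derived category of a commutative noetherian ring by Neeman~\cite{neeman-chromatic}, and for that of a hereditary ring by Krause and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{krause-stovicek}. It fails for some non-noetherian commutative rings by Keller~\cite{keller}, and for spectra by Burklund, Hahn, Levy, and Schlank~\cite{bhls}. When $\Drm_\qc(X)$ acts on $\Tscr$ for some scheme $X$, one considers only those smashing subcategories that are stable under the action. Following Antieau~\cite{antieau}, we call the assertion that all of these are finite the \emph{linear telescope hypothesis}.

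Many known cases come from local-global principles. For a tensor triangulated category acting on itself, Balmer and Favi~\cite{balmer-favi} showed that the hypothesis is Zariski local. It also descends along compact descendable algebras~\cite{bchnps} and along the coverings introduced by Liang~\cite{liang}. For the particular category $\Drm_\qc(X)$, Hall and Rydh~\cite{hall-rydh} used fppf descent to treat algebraic stacks, and Hrbek, Hu, and Zhu~\cite{hhz} reduced the question to the local rings of $X$; see also~\cite{hrbek}.

Less is known for an arbitrary category that is linear over $X$. The main theorem of~\cite{antieau} is that the linear telescope hypothesis descends along \'etale covers. A footnote there points out that the work of To\"en~\cite{toen} can be used to extend this to fppf covers. Antieau and Stevenson~\cite{antieau-stevenson} studied passage to the residue fields of a noetherian ring for representations of small categories, and they proved the conjecture for Dynkin quivers. Hrbek and Sabatini~\cite{hrbek-sabatini} proved it for all finite quivers over artinian rings by lifting compact objects from the residue field.

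\vspace{10pt}
Our aim is to find all of the covers for which Antieau's principle is valid, at least among noetherian schemes. Let $\Mod_X$ be the stable $\infty$-category enhancing $\Drm_\qc(X)$. An \emph{$X$-linear category} is a stable presentable $\infty$-category $\Cscr$ with the structure of a $\Mod_X$-module. Its pullback along $f:Y\to X$ is $\Cscr_Y=\Mod_Y\otimes_{\Mod_X}\Cscr$. We say that \emph{telescopy descends along $f$} if, for every compactly generated $X$-linear category $\Cscr$, the $Y$-linear telescope hypothesis for $\Cscr_Y$ implies the $X$-linear telescope hypothesis for $\Cscr$.

The answer involves the cotangent complex $\LL$, which we grade homologically.

\begin{definition}\label{def:admissible}
A local homomorphism $(R,k)\to(S,\ell)$ is \emph{admissible} if either $k$ has positive characteristic, or $k$ has characteristic zero and
\begin{equation*}
\Hoh_i(\LL_{R/\QQ}\otimes_R\ell)\longrightarrow\Hoh_i(\LL_{S/\QQ}\otimes_S\ell)
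\end{equation*}
is injective for every odd $i$. Given $f:Y\to X$, a point $y\in Y$ is admissible if $\Oscr_{X,f(y)}\to\Oscr_{Y,y}$ is.
\end{definition}

\begin{theorem}\label{thm:main}
For a morphism $f:Y\to X$ of noetherian schemes, the following are equivalent.
\begin{enumerate}
\item[(a)] Telescopy descends along $f$.
\item[(b)] A linear smashing subcategory $\Kscr$ of a compactly generated $X$-linear category is finite whenever $\Kscr_Y$ is finite.
\item[(c)] Every point of $X$ is the image of an admissible point of $Y$.
\end{enumerate}
The implications $(c)\Rightarrow(b)\Rightarrow(a)$ hold for any quasi-compact and quasi-separated $Y$.
\end{theorem}

No finiteness or flatness condition is placed on $f$. Here are some consequences for a noetherian scheme $X$.
\begin{enumerate}
\item Telescopy descends along every fpqc cover of $X$, and more generally along every surjection of finite Tor-dimension. By approximation, it descends along fppf covers of arbitrary quasi-compact and quasi-separated schemes, which includes the \'etale case.
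\item If all residue fields of $X$ have positive characteristic, then telescopy descends along every surjection onto $X$.
\item The linear telescope hypothesis can always be deduced from the telescope conjecture for the fibers $\Cscr_{k(x)}$ if and only if $X$ is regular at its points of characteristic zero.
\item Telescopy descends along $\Spec k\to\Spec k[\epsilon]/(\epsilon^2)$ if and only if $k$ has positive characteristic. It never descends along a resolution of a singular complex variety. So the local-global principle fails for the h-topology and for descendable ring maps.
\end{enumerate}
We do not settle the case of general fpqc covers of non-noetherian schemes; see Question~\ref{q:fpqc}.

Both directions of the proof depend on which homology classes of a Koszul complex can be killed by an extension that is perfect as a module. In positive characteristic all classes of positive degree can be. In characteristic zero the even ones can, and what remains is a square-zero extension $k\oplus V$ with $V$ in odd degrees. This is the local algebra version of the iterated odd spherical fibrations of Gorokhovsky, Sullivan, and Xie~\cite{gsx}. For the converse, we attach to any finite family of odd classes a category that satisfies the telescope conjecture exactly when those classes become linearly dependent in $V$.

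Section~\ref{sec:telescopy} reduces finiteness of a smashing subcategory to a question over Koszul complexes. Section~\ref{sec:koszul} contains the local algebra, and the local-global principle is proved in Section~\ref{sec:localglobal}. The categories attached to odd classes are constructed in Section~\ref{sec:test}. They are used in Section~\ref{sec:converse} to prove the converse.

\section{Telescopy and base change}\label{sec:telescopy}

All schemes are quasi-compact and quasi-separated, and all tensor products are derived. In this section, rings and algebras are commutative ring spectra over $\ZZ$. We write $\Cscr^\cc$ for the compact objects of $\Cscr$, $\Hom$ for mapping complexes, and $\langle-\rangle$ for the localizing subcategory generated by a set of objects.

Let $\Cscr$ be compactly generated. A localizing subcategory $\Kscr$ generated by a set is smashing if and only if $\Kscr^\perp$ is closed under coproducts. There is then a cofiber sequence $\Gamma\to\id\to L$ of colimit-preserving endofunctors, with $\Gamma$ taking values in $\Kscr$ and $L$ in $\Kscr^\perp$, and $\Kscr^\cc=\Kscr\cap\Cscr^\cc$. We put $\Kscr^\fin=\langle\Kscr^\cc\rangle$, so that $\Kscr$ is finite when $\Kscr=\Kscr^\fin$.

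Suppose that $\Cscr$ is $X$-linear and that $\Kscr$ is \emph{linear}, meaning stable under the action of $\Mod_X$. Since $\Mod_X$ is generated by dualizable objects, $\Gamma$ and $L$ are linear functors, and $\Kscr^\fin$ is linear. Hence $\Kscr_Y$ is a linear smashing subcategory of $\Cscr_Y$ for any $Y\to X$. It is generated by the pullbacks of objects of $\Kscr$, and pullback preserves compact objects. Thus finiteness is stable under base change.

Over a ring $A$ every localizing subcategory is linear, and we speak simply of the telescope hypothesis. If $A'$ is an $A$-algebra, then $\Cscr_{A'}$ is the category of $A'$-modules in $\Cscr$, and $\Kscr_{A'}$ consists of the modules whose underlying object is in $\Kscr$. If $A'=\colim A_i$ is a filtered colimit of $A$-algebras, then
\begin{equation}\label{eq:continuity}
\Kscr_{A'}^\cc\we\colim_i\Kscr_{A_i}^\cc.
\end{equation}
Indeed, this is standard for the compactly generated categories $\Cscr$ and $\Cscr/\Kscr$, and $\Kscr_{A'}^\cc$ is the kernel of $\Cscr_{A'}^\cc\to(\Cscr/\Kscr)_{A'}^\cc$.

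By an \emph{ideal} we mean a shift-invariant two-sided ideal of maps in the homotopy category of $\Cscr^\cc$. A \emph{telescope} of an ideal $\Jscr$ is the colimit of a sequence of maps in $\Jscr$. The next lemma is due to Krause~\cite{krause}.

\begin{lemma}\label{lem:krause}
Let $\Cscr$ be compactly generated.
\begin{enumerate}
\item If $\Jscr=\Jscr^2$, then the telescopes of $\Jscr$ generate a smashing subcategory, and every map in $\Jscr$ factors through a telescope.
\item If $\Kscr$ is smashing, then the ideal $\Jscr_\Kscr$ of maps killed by $L$ is idempotent. Any set of objects of $\Kscr$ through which all maps in $\Jscr_\Kscr$ factor generates $\Kscr$. In particular, the telescopes of $\Jscr_\Kscr$ do.
\end{enumerate}
\begin{proof}
(1) Given $P\to P'$ in $\Jscr$, factor it as $P\to P_1\to P'$ with both maps in $\Jscr$, then factor $P_1\to P'$, and so on. This factors the map through a telescope. Together with the Milnor sequence, it shows that $W$ is right orthogonal to all telescopes if and only if $\Hoh_0\Hom(\varphi,W)=0$ for all $\varphi\in\Jscr$. That condition is stable under coproducts.

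(2) Let $P\to W$ be a map with $P$ compact and $W\in\Kscr$. Write $W$ as a filtered colimit of compact objects $P_\alpha$ under $P$. As $\colim LP_\alpha=0$, some $P\to P_\alpha$ lies in $\Jscr_\Kscr$. So $W=0$ if it is right orthogonal to a set as in the statement. A map $P\to P'$ in $\Jscr_\Kscr$ lifts to $W=\Gamma P'$, and the resulting factorization $P\to P_\alpha\to P'$ has both maps in $\Jscr_\Kscr$.
\end{proof}
\end{lemma}

We need two elementary cases of descent.

\begin{lemma}\label{lem:indperfect}
Let $A'$ be a filtered colimit of $A$-algebras $A_i$ that are perfect as $A$-modules, and assume that $A\in\langle A'\rangle$. If $\Kscr$ is a smashing subcategory of a compactly generated $A$-linear category and $\Kscr_{A'}$ is finite, then $\Kscr$ is finite.
\begin{proof}
By~\eqref{eq:continuity}, a compact object of $\Kscr_{A'}$ comes from some $P\in\Kscr_{A_i}^\cc$. The underlying object of $P$ is compact because $A_i$ is perfect, so $P\in(\Kscr^\fin)_{A_i}$. Thus $\Kscr_{A'}=(\Kscr^\fin)_{A'}$. For $W\in\Kscr$ we get $W\in\langle A'\otimes_AW\rangle\subseteq\Kscr^\fin$.
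\end{proof}
\end{lemma}

\begin{lemma}\label{lem:fields}
Let $\ell/k$ be a field extension, and let $\Kscr$ be a smashing subcategory of a compactly generated $k$-linear category. If $\Kscr_\ell$ is finite, then so is $\Kscr$.
\begin{proof}
Let $P\in\Kscr_\ell^\cc$, and let $p_1^*,p_2^*$ be the two base change functors to $\ell\otimes_k\ell$. The objects $p_2^*P'$ with $P'\in\Kscr_\ell^\cc$ are compact generators of $\Kscr_{\ell\otimes_k\ell}$. So $p_1^*P$ lies in the thick subcategory generated by one of them. By~\eqref{eq:continuity}, there is a finitely generated $k$-subalgebra $A\subseteq\ell$ such that $P$ and $P'$ come from objects $P_A,P'_A\in\Kscr_A^\cc$ and such that this relation already holds over $A\otimes_kA$.

Choose a map from $A$ to a finite extension $k'$ of $k$. Then $Z=k'\otimes_AP'_A$ is compact as an object of $\Kscr$. Base change along $A\otimes_kA\to\ell\otimes_kk'$, followed by restriction to $\ell$, shows that $P\otimes_kk'$ is in the thick subcategory generated by $\ell\otimes_kZ$. Hence so is its summand $P$. Therefore $\Kscr_\ell=(\Kscr^\fin)_\ell$, and we conclude because any $W$ is a summand of $\ell\otimes_kW$.
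\end{proof}
\end{lemma}

For a noetherian local ring $R$, let $\Kos(R)$ be the Koszul dg algebra on a finite set of generators of the maximal ideal. For a point $x$ of a noetherian scheme $X$, put $\Kos(x)=\Kos(\Oscr_{X,x})$. The following reduction is in the spirit of Stevenson's local-to-global principle for localizing subcategories~\cite{stevenson}.

\begin{proposition}\label{prop:points}
Let $X$ be noetherian, and let $\Kscr$ be a linear smashing subcategory of a compactly generated $X$-linear category $\Cscr$. If $\Kscr_{\Kos(x)}$ is finite for every $x\in X$, then $\Kscr$ is finite.
\begin{proof}
The hypothesis passes to $\Kscr/\Kscr^\fin\subseteq\Cscr/\Kscr^\fin$. If $P$ is compact in $\Cscr/\Kscr^\fin$, then $P\oplus P[1]$ lifts to $\Cscr^\cc$ by the localization theorem~\cite{neeman-localization}. So $\Kscr/\Kscr^\fin$ has no non-zero compact object. We may therefore assume that $\Kscr^\cc=0$, and we must show that $\Kscr=0$.

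If not, choose a minimal closed subset $Z\subseteq X$ on which some non-zero object of $\Kscr$ is supported. Let $x$ be a generic point of $Z$, let $R=\Oscr_{X,x}$, and regard $\Cscr_R$ as a localizing subcategory of $\Cscr$. Write $\Gamma_Z$ for local cohomology along $Z$.

Suppose that $W\in\Kscr$ is supported on $Z$. The fiber of $W\to R\otimes W$ is the filtered colimit of the objects $\Gamma_{Z'}W$, where $Z'$ runs over the closed subsets not containing $x$. These vanish by the minimality of $Z$. So $W\in\Cscr_R$, and $W\we\Gamma_\mfrak R\otimes W$. As $\Gamma_\mfrak R\in\langle\Kos(x)\rangle$, it follows that $\Kscr_{\Kos(x)}\neq0$.

By hypothesis, $\Kscr_{\Kos(x)}$ then contains a non-zero compact object $P$. Its underlying object is in $\Kscr$, is supported on $Z$, and is compact in $\Cscr_R$. For any $W\in\Cscr$ we have $\Hom(P,W)\we\Hom(P,\Gamma_Z\Gamma W)$, and $\Gamma_Z\Gamma W\in\Cscr_R$ by the previous paragraph. So $P$ is compact in $\Cscr$, a contradiction.
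\end{proof}
\end{proposition}

\section{Koszul extensions}\label{sec:koszul}

A \emph{cdga} is a strictly graded-commutative dg algebra concentrated in non-negative homological degrees. Each cdga determines a commutative ring spectrum, and equivalences are understood in that sense. If $A$ has bounded homology and $\Hoh_0(A)=k$ is a field, then $A$ is a finite extension of $k$-modules. Hence $A\in\langle A'\rangle$ for every $A$-algebra $A'$ that maps to $k$, as required in Lemma~\ref{lem:indperfect}.

\begin{lemma}\label{lem:charp}
Let $R$ be a noetherian local ring whose residue field $k$ has characteristic $p>0$. Then $k$ is a filtered colimit of $\Kos(R)$-algebras that are perfect as modules.
\begin{proof}
Choose a quasi-isomorphism of cdgas $\widetilde{A}\to\Kos(R)$ with $\widetilde{A}$ torsion-free, and put $A=\widetilde{A}/p$. This is a cdga over $\FF_p$ which is perfect over $\widetilde{A}$, and $\Hoh_0(A)=k$.

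Let $b$ be a cycle of positive degree in a cdga $A'$ over $\FF_p$. If $b$ is even, we can kill it by adjoining an exterior variable. If $b$ is odd, we can kill it by passing to $A'[t]/(t^p)$ with $dt=b$, which makes sense because $d(t^p)=pt^{p-1}b=0$. Either extension is perfect over $A'$ and has the same $\Hoh_0$. Starting from $A$, kill all cycles of positive degree in this way, and repeat countably many times. The result is equivalent to $k$, and it is the filtered union of its subextensions with finitely many variables.
\end{proof}
\end{lemma}

In characteristic zero only the exterior variables are available. For the rest of the section all rings are $\QQ$-algebras, and $\LL_A$ means $\LL_{A/\QQ}$.

\begin{definition}
Let $A$ be a cdga such that $\Hoh_0(A)$ is a local ring. A \emph{Koszul extension} of $A$ is obtained by adjoining a well-ordered set of exterior variables of odd degree, each killing a cycle in the algebra generated by its predecessors. The cycles killed in degree zero must represent elements of the maximal ideal. A cdga is \emph{odd} if $\Hoh_0$ is a field and $\Hoh_{2i}=0$ for $i>0$. A \emph{Koszul closure} of $A$ is a Koszul extension $A_\infty$ that is odd.
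\end{definition}

Koszul closures exist: kill the maximal ideal and all cycles of positive even degree, and repeat countably many times. This is the construction of~\cite[Theorem A]{gsx}. A Koszul extension is the filtered union of its \emph{finite} subextensions, those with finitely many variables, and these are perfect over $A$.

We will use the following \emph{extension property}. A map from $A$ to an odd cdga that kills the maximal ideal of $\Hoh_0(A)$ extends over any Koszul extension of $A$. Indeed, at each step the cycle to be killed is sent to a boundary.

The next lemma is the analogue of a familiar fact about spaces whose reduced rational cohomology is concentrated in odd degrees~\cite{baues}.

\begin{lemma}\label{lem:formal}
An odd cdga $A$ is equivalent to the trivial square-zero extension $k\oplus V$, where $k=\Hoh_0(A)$ and $V=\Hoh_{>0}(A)$.
\begin{proof}
Let $n$ be odd and positive, and suppose inductively that $B=\tau_{<n}A$ is equivalent to $k\oplus V_{<n}$. The homology of $(\LL_{B/k}\otimes_Bk)[1]$ is Harrison homology, which is a summand of $\Hoh_*(k\otimes_Bk)$. The latter is the tensor coalgebra on $V_{<n}[1]$, so it is even. Since $\LL_k$ is concentrated in degree zero, $\LL_B\otimes_Bk$ has no homology in positive even degrees.

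The map $\tau_{\leq n}A\to B$ is a square-zero extension~\cite[Section 7.4.1]{ha}, classified by a map $\LL_B\otimes_Bk\to V_n[n+1]$. This map is zero, so $\tau_{\leq n}A\we B\oplus V_n[n]$ over $B$. Now pass to the limit.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:dichotomy}
Let $(R,k)\to(S,\ell)$ be a local homomorphism of $\QQ$-algebras, let $R_\infty\we k\oplus V$ be a Koszul closure of $R$, and put $V_\ell=\ell\otimes_kV$.
\begin{enumerate}
\item If $R\to S$ is admissible, then $R\to k\oplus V\to\ell\oplus V_\ell$ factors through $S$.
\item If $R\to S$ is not admissible, and $D$ is a Koszul closure of $R_\infty\otimes_RS$, then $V_\ell\to\Hoh_*(D)$ is not injective.
\end{enumerate}
\begin{proof}
(1) Homotopy classes of lifts of $R\to\ell$ to $\ell\oplus V_\ell$ correspond to graded linear maps $\Hoh_*(\LL_R\otimes_R\ell)\to V_\ell$, and likewise for $S$. As $V$ is odd, admissibility allows us to extend any such linear map to $\Hoh_*(\LL_S\otimes_S\ell)$.

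(2) Suppose that the map is injective. By Lemma~\ref{lem:formal}, a linear retraction onto $V_\ell$ gives a map $D\to B=\ell\oplus V_\ell$. The composite $R_\infty\to B$ is flat, in the sense that $\Hoh_*(B)=\ell\otimes_k\Hoh_*(R_\infty)$. Hence $k\otimes_{R_\infty}B\we\ell$, and $\LL_{B/R_\infty}\otimes_B\ell\we\LL_{\ell/k}$ is concentrated in degree zero.

The complex $\LL_{R_\infty/R}\otimes\ell$ has the adjoined variables as a basis, so it is odd. It follows that $\LL_{B/R}\otimes_B\ell$ has no homology in positive even degrees. Therefore $\Hoh_i(\LL_R\otimes_R\ell)\to\Hoh_i(\LL_B\otimes_B\ell)$ is injective for odd $i$. Since $R\to B$ factors through $S$, the map $R\to S$ is admissible.
\end{proof}
\end{lemma}

For flat maps of noetherian rings, part (3) of the next proposition goes back to Avramov~\cite{avramov}; compare also~\cite[Theorem B]{gsx}. We give a proof that does not need $S$ to be noetherian.

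\begin{proposition}\label{prop:admissible}
Let $(R,k)\to(S,\ell)$ be a local homomorphism of $\QQ$-algebras, with $R$ noetherian.
\begin{enumerate}
\item If $R$ is regular, then the map is admissible.
\item If $S$ is regular and $R$ is not, then the map is not admissible.
\item If $S$ has finite Tor-dimension over $R$, then the map is admissible.
\end{enumerate}
\begin{proof}
For $i\geq1$, transitivity identifies the map in Definition~\ref{def:admissible} with
\begin{equation*}
\ell\otimes_k\Hoh_{i+1}(\LL_{k/R})\longrightarrow\Hoh_{i+1}(\LL_{\ell/S}).
\end{equation*}
If $R$ is regular, then $\LL_{k/R}$ is concentrated in degree one, and otherwise $\Hoh_2(\LL_{k/R})\neq0$~\cite[Chapitre VI]{andre}. This proves (1) and (2).

For (3), we use Quillen's natural isomorphism of graded algebras $\Hoh_*(k\otimes_Rk)\cong\Sym_k\Hoh_*(\LL_{k/R})$, valid for any local $\QQ$-algebra~\cite[Section 7]{quillen}. If the map is not admissible, it gives a non-nilpotent class $u\in\Hoh_*(k\otimes_R\ell)$ of even degree that vanishes in $\Hoh_*(\ell\otimes_S\ell)$.

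Put $F=k\otimes_RS$ and $E=(k\otimes_R\ell)[u^{-1}]$. Then $E$ is a non-zero $F$-algebra, and
\begin{equation*}
\ell\otimes_FE\we(\ell\otimes_S\ell)[u^{-1}]=0.
\end{equation*}
The maximal ideal of $S$ maps to zero in $\Hoh_0(E)$, so $\kappa\otimes_FE=0$ for every other residue field $\kappa$ of $\Hoh_0(F)$ as well.

Over any commutative ring, a map out of a perfect complex that vanishes over all residue fields is tensor nilpotent~\cite[Theorem 3.6]{thomason}. Applied to the unit of the $\Hoh_0(F)$-algebra $\Hoh_0(F)\otimes_FE$, this shows that the algebra is zero. But $F$ has bounded homology, so it is a finite extension of shifts of $\Hoh_0(F)$-modules. Hence $E=0$, a contradiction.
\end{proof}
\end{proposition}

\section{The local-global principle}\label{sec:localglobal}

We state the positive half of Theorem~\ref{thm:main} for families of morphisms, so that it applies to the family of all residue fields.

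\begin{theorem}\label{thm:localglobal}
Let $X$ be noetherian, and let $\{Y_i\to X\}$ be a family of morphisms such that every point of $X$ is the image of an admissible point of some $Y_i$. Let $\Cscr$ be a compactly generated $X$-linear category. A linear smashing subcategory $\Kscr\subseteq\Cscr$ is finite if every $\Kscr_{Y_i}$ is finite. In particular, if every $\Cscr_{Y_i}$ satisfies the linear telescope hypothesis, then so does $\Cscr$.
\begin{proof}
Fix $x\in X$, and let $(R,k)\to(S,\ell)$ be the map of local rings at an admissible point over $x$. Then $\Kscr_S$ is finite. By Proposition~\ref{prop:points}, it is enough to show that $\Kscr_{\Kos(R)}$ is finite.

Suppose that $k$ has positive characteristic. As $\Kscr_\ell$ is finite, so is $\Kscr_k$, by Lemma~\ref{lem:fields}. Now apply Lemmas~\ref{lem:charp} and~\ref{lem:indperfect}.

Suppose that $k$ has characteristic zero. Let $B\we k\oplus V$ be a Koszul closure of $\Kos(R)$, and hence of $R$. By Lemma~\ref{lem:dichotomy}(1), $\Kscr_{\ell\otimes_kB}$ is a base change of $\Kscr_S$, so it is finite. Lemma~\ref{lem:fields}, applied to the $k$-linear category $\Cscr_B$, shows that $\Kscr_B$ is finite. We conclude by Lemma~\ref{lem:indperfect}.
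\end{proof}
\end{theorem}

\begin{corollary}\label{cor:fpqc}
Telescopy descends along any surjection of finite Tor-dimension onto a noetherian scheme, and in particular along any fpqc cover of a noetherian scheme.
\begin{proof}
Every point is admissible, by definition in positive characteristic and by Proposition~\ref{prop:admissible}(3) otherwise.
\end{proof}
\end{corollary}

The next corollary is the extension anticipated in the footnote of~\cite{antieau}.

\begin{corollary}
Telescopy descends along any faithfully flat, finitely presented morphism $Y\to X$ of quasi-compact and quasi-separated schemes.
\begin{proof}
By noetherian approximation, the morphism is the base change of a faithfully flat morphism $Y_0\to X_0$ of noetherian schemes. A linear smashing subcategory $\Kscr$ over $X$ is also one over $X_0$, and $\Kscr_{Y_0}\we\Kscr_Y$ by flatness. Apply Theorem~\ref{thm:localglobal} over $X_0$.
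\end{proof}
\end{corollary}

\begin{example}
Let $R$ be a noetherian ring such that $R\otimes\QQ$ is regular or zero, and let $\Lambda$ be a flat associative $R$-algebra all of whose fibers $k(\pfrak)\otimes_R\Lambda$ are right hereditary. The telescope conjecture holds for the fibers by~\cite{krause-stovicek}. Hence it holds for $\Drm(\Lambda)$, by Theorem~\ref{thm:localglobal} and Proposition~\ref{prop:admissible}(1). In positive characteristic this puts no restriction on the singularities of $R$ or on the way in which the fibers vary.
\end{example}

\section{Categories attached to odd classes}\label{sec:test}

Let $A$ be a cdga over $\QQ$, and let $e=(e_j)_{j\in J}$ be a non-empty finite family of cycles of odd degree. Fix a function $q\mapsto j(q)$ from $\QQ$ to $J$ all of whose fibers are dense.

For $q\in\QQ$, put $n=|e_{j(q)}|$. Let $M_q$ be the semi-free $A$-module with one basis element $u_i$ of degree zero for each $i\in J$ with $|e_i|=n$, one basis element $v$ of degree $-n-1$, and differential
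\begin{equation*}
du_i=e_iv,\qquad dv=0.
\end{equation*}
Let $\lambda:M_q\to A$ send $u_{j(q)}$ to $1$ and the other basis elements to $0$.

Define an $A$-linear dg category $\Qscr$ with objects $E_q$ for $q\in\QQ$ by
\begin{equation*}
\Hom(E_q,E_p)=\begin{cases}M_q&\text{if }q>p,\\A&\text{if }q=p,\\0&\text{if }q<p.\end{cases}
\end{equation*}
For $q>p>o$, the composite of $m:E_q\to E_p$ and $m':E_p\to E_o$ is $m'\circ m=\lambda(m')m$. This rule is associative. Let $\Dscr$ be the derived $\infty$-category of $\Qscr$, which has the $E_q$ as compact generators. A dg functor out of $\Qscr$ extends to a colimit-preserving functor on $\Dscr$, and we need two families of these.

For $s\in\RR\cup\{\infty\}$, let $\chi_{<s}:\Dscr\to\Mod_A$ send $E_q$ to $A$ if $q<s$ and to $0$ otherwise, with $M_q$ acting through $\lambda$. Define $\chi_{\leq s}$ in the same way, and put $\chi=\chi_{<\infty}$. For $q\in\QQ$ there is a cofiber sequence of functors
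\begin{equation}\label{eq:hom}
M_q\otimes_A\chi_{<q}\longrightarrow\Hom(E_q,-)\longrightarrow\chi_{\leq q}/\chi_{<q}.
\end{equation}

For rational $p<r$, let $\rho_{r,p}:\Dscr\to\Dscr$ send $E_q$ to $E_q$ if $q\geq r$ and to $E_p$ if $q<r$. It acts on $M_q$ by the identity in the first case and by $\lambda$ in the second.

Choose finite sets $F_0\subseteq F_1\subseteq\cdots$ with union $\QQ$, and put
\begin{equation*}
\Phi_n=\id\oplus\bigoplus_{p<r\text{ in }F_n}\rho_{r,p},\qquad
\Cscr(A,e)=\colim\bigl(\Dscr\xrightarrow{\Phi_0}\Dscr\xrightarrow{\Phi_1}\cdots\bigr).
\end{equation*}
The colimit is taken in $A$-linear categories. It is compactly generated, and its category of compact objects is the corresponding colimit of copies of $\Dscr^\cc$. Let $\iota_n:\Dscr\to\Cscr(A,e)$ be the structure functors, so that $\iota_n=\iota_{n+1}\Phi_n$.

The obstruction to telescopy is already present in $\Dscr$. The colimit cuts down the supply of smashing subcategories far enough for us to list them. This device is borrowed from inductive limit constructions of $C^*$-algebras with few ideals, such as~\cite{rordam}.

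All of these data are obtained by base change from the free cdga on the symbols $e_j$. So they depend up to equivalence only on the homology classes of the $e_j$, and they are compatible with arbitrary maps of commutative ring spectra between rational cdgas.

\begin{theorem}\label{thm:test}
Suppose that $A$ has bounded homology and that $\Hoh_0(A)=k$ is a field. Let $A_\infty\we k\oplus V$ be a Koszul closure. Then $\Cscr(A,e)$ satisfies the telescope hypothesis if and only if the classes of the $e_j$ in $V$ are linearly dependent over $k$.
\end{theorem}

Call $q\in\QQ$ \emph{split} if $M_q$ contains a cycle $g_q$ of degree zero with $\lambda(g_q)=1$. For such $q$ fix $g_q$, and for $p<q$ put $G_{q,p}=\cone(g_q:E_q\to E_p)$.

\begin{lemma}\label{lem:quotient}
Assume that the split rationals are dense. For $s\in\RR\cup\{\infty\}$, let $\Gscr_s$ be the localizing subcategory generated by the $G_{q,p}$ with $q<s$. In $\Dscr/\Gscr_s$, the objects $E_p$ with $p<s$ are all equivalent to one object $E$, and $\Hom(E,-)\we\chi_{<s}$. For $q\geq s$, the functor $\Hom(E_q,-)$ is unchanged by passing to the quotient. In particular, $\chi$ induces an equivalence $\Dscr/\Gscr_\infty\we\Mod_A$.
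\begin{proof}
The first assertion follows from density. The functors $\chi_{<s}$ and $\Hom(E_q,-)$ for $q\geq s$ kill $\Gscr_s$, since they send each relevant map $g_{q'}$ to an identity. This proves the assertion about $\Hom(E_q,-)$.

Choose split rationals $q_1<q_2<\cdots$ tending to $s$. For $p<q_i$, precomposition with $g_{q_{i+1}}$ is the map
\begin{equation*}
\Hom(E_{q_i},E_p)\to\Hom(E_{q_{i+1}},E_p),\qquad m\mapsto\lambda(m)g_{q_{i+1}}.
\end{equation*}
So $\lambda$ induces an equivalence $\colim_i\Hom(E_{q_i},-)\we\chi_{<s}$. On $\Gscr_s^\perp\we\Dscr/\Gscr_s$ all of the transition maps are equivalences, which gives $\Hom(E,-)\we\chi_{<s}$. When $s=\infty$, the object $E$ is thus a compact generator with endomorphism algebra $A$.
\end{proof}
\end{lemma}

\begin{proposition}\label{prop:fails}
In the situation of Theorem~\ref{thm:test}, suppose that the $e_j$ are linearly independent in $V$. Then $\Cscr(A,e)$ has a non-zero smashing subcategory with no non-zero compact object.
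\begin{proof}
First, we claim that if $N$ is a perfect $A$-module and $\lambda\otimes N:M_q\otimes_AN\to N$ has a section, then $N=0$. By independence, there is a map $A\to k\oplus V\to\Lambda=k\oplus k\eta$ sending $e_{j(q)}$ to $\eta$ and the other $e_i$ to zero. After base change to $\Lambda$, the $v$-component of the section shows that multiplication by $\eta$ on $N_\Lambda$ is null-homotopic.

The minimal model of $N_\Lambda$ has the form $(\Lambda\otimes_kU,\eta\partial)$, where $U$ is a finite-dimensional graded vector space and $\partial$ is an endomorphism of even degree. A null-homotopy of $\eta$ gives an endomorphism $h$ of $U$ of even degree with $\partial h-h\partial=\id_U$. Taking ordinary traces, we get $U=0$, as $k$ has characteristic zero. So $k\otimes_AN=0$, and $N=0$.

Second, we claim that $\chi$ kills no non-zero compact object. Let $P$ lie in the thick subcategory generated by finitely many $E_p$, of which $E_q$ has the largest index, and suppose that $\chi(P)=0$. Since $\Hom(E_p,E_q)=0$ for $p<q$, we can write
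\begin{equation*}
P=\cone(N\otimes_AE_q\to P'),
\end{equation*}
with $N$ perfect and $P'$ in the thick subcategory generated by the remaining $E_p$. By~\eqref{eq:hom}, the map corresponds to some $\delta:N\to M_q\otimes_A\chi(P')$, and $\chi(P)$ is the cone of $(\lambda\otimes\id)\delta$. This composite is therefore an equivalence, so $\lambda\otimes N$ has a section. Thus $N=0$, and $P=0$ by induction.

Third, $\Kscr_0=\ker(\chi)$ is smashing. Indeed, $\chi$ preserves compact objects, so its right adjoint is $A$-linear and preserves colimits. The counit of the adjunction therefore commutes with base change. Over $k$ every rational is split, so the counit becomes an equivalence by Lemma~\ref{lem:quotient}. As $k\otimes_A-$ is conservative, the counit is an equivalence.

Let $\Kscr=\langle\iota_0\Kscr_0\rangle$. Its right orthogonal is the preimage of $\Kscr_0^\perp$ under the right adjoint of $\iota_0$. That adjoint preserves coproducts, so $\Kscr$ is smashing. Each $\Phi_n$ has the identity as a summand, so $\iota_0$ is faithful on compact objects, over $k$ as well as over $A$. Hence $\Kscr_k$ contains the non-zero objects $\iota_0G_{q,p}$, and $\Kscr\neq0$.

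Finally, $\chi\rho_{r,p}=\chi$, so $\chi\Phi_n$ is a finite sum of copies of $\chi$. Thus there is a colimit-preserving functor $\widetilde\chi:\Cscr(A,e)\to\Mod_A$ such that each $\widetilde\chi\iota_n$ is a countably infinite sum of copies of $\chi$. It kills $\Kscr$. A compact object of $\Kscr$ has the form $\iota_nP$ with $P$ compact. We get $\chi(P)=0$, so $P=0$.
\end{proof}
\end{proposition}

For the next two propositions, the base is the cdga $B=k\oplus V$ with zero differential, and the $e_j\in V$ are linearly dependent. Choose a homogeneous relation $\sum c_ie_i=0$ in which some $c_j$ is $1$. Then $\sum c_iu_i$ is a cycle in $M_q$ whenever $j(q)=j$, so the split rationals are dense. Since $B$ is an extension of two $k$-modules, $\langle W\rangle=\langle k\otimes_BW\rangle$ for any object $W$ of a $B$-linear category. In particular, every non-zero $B$-module generates $\Mod_B$.

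A \emph{cap of height $q$} is a compact object of $\Dscr$ of the form
\begin{equation*}
Z_p=\cone(\delta:N\otimes_BE_q\to N\otimes_BE_p),
\end{equation*}
where $p<q$, $N$ is a perfect $B$-module, and $\delta:N\to M_q\otimes_BN$ is a section of $\lambda\otimes N$. The $G_{q,p}$ are examples. With $q$, $N$, and $\delta$ fixed, we have
\begin{equation}\label{eq:caps}
\rho_{r,p'}(Z_p)\we\begin{cases}Z_p&\text{if }r\leq p,\\Z_{p'}&\text{if }p<r\leq q,\\0&\text{if }q<r.\end{cases}
\end{equation}

\begin{proposition}\label{prop:caps}
A proper smashing subcategory $\Kscr_0\subsetneq\Dscr$ that is stable under all of the $\rho_{r,p}$ is generated by caps.
\begin{proof}
Let $s\in[-\infty,\infty]$ be the supremum of the rationals $r$ such that $\chi_{<r}(\Kscr_0)\neq0$.

\emph{Step 1: below $s$.} Let $p<q<s$ with $q$ split. Choose a rational $r>q$ and $W\in\Kscr_0$ with $\chi_{<r}(W)\neq0$. There is a natural transformation $\rho_{r,q}\to\rho_{r,p}$ whose component at $E_{q'}$ is the identity for $q'\geq r$ and $g_q$ for $q'<r$. Its cone is $\chi_{<r}(-)\otimes_BG_{q,p}$. So $\chi_{<r}(W)\otimes_BG_{q,p}\in\Kscr_0$, and hence $G_{q,p}\in\Kscr_0$. Thus $\Gscr_s\subseteq\Kscr_0$ if $s>-\infty$. If $s=\infty$, then $\Kscr_0/\Gscr_\infty$ is a proper localizing subcategory of $\Mod_B$, so $\Kscr_0=\Gscr_\infty$.

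\emph{Step 2: above $s$.} Assume that $s<\infty$, and let $t\geq s$ be real. A map $\varphi$ in $\Jscr_{\Kscr_0}$ factors through $\Kscr_0$, so it is killed by $\chi_{<r}$ for all rational $r>t$. Its source and target are built from finitely many $E_q$, on which $\chi_{\leq t}$ agrees with $\chi_{<r}$ for $r$ close enough to $t$. So $\chi_{\leq t}(\varphi)=0$. By Lemma~\ref{lem:krause}(2), $\chi_{\leq t}$ kills $\Kscr_0$. By~\eqref{eq:hom}, so does $\Hom(E_q,-)$ for every $q>s$.

If $s=-\infty$, this shows that $\Kscr_0=0$. If $s$ is irrational, then $\chi_{<s}=\chi_{\leq s}$, and Lemma~\ref{lem:quotient} shows that $\Kscr_0=\Gscr_s$. So assume that $s$ is rational. Let $\Nscr\subseteq\Dscr/\Gscr_s$ be the common kernel of $\chi_{\leq s}$ and the functors $\Hom(E_q,-)$ with $q>s$. Then $\overline\Kscr=\Kscr_0/\Gscr_s$ is a smashing subcategory of $\Dscr/\Gscr_s$ contained in $\Nscr$. It remains to show that $\overline\Kscr$ is generated by the images of caps of height $s$.

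\emph{Step 3: the category $\Nscr$.} On $\langle E,E_s\rangle\subseteq\Dscr/\Gscr_s$ we have $\Hom(E_q,-)\we M_q\otimes_B\chi_{\leq s}$ for $q>s$. Given $W\in\Nscr$, let $W'\to W$ be its coreflection into $\langle E,E_s\rangle$. This map is an equivalence under $\chi_{<s}$ and $\Hom(E_s,-)$, hence under $\chi_{\leq s}$ by~\eqref{eq:hom}. So $W'\in\Nscr$, and $W'\we W$ by testing against the generators. Thus $\Nscr$ is the kernel of $\chi_{\leq s}$ on $\langle E,E_s\rangle$.

By Lemma~\ref{lem:quotient}, both $E$ and $E_s$ have endomorphism algebra $B$, while $\Hom(E_s,E)=M_s$ and $\Hom(E,E_s)=0$. So $\langle E,E_s\rangle$ is the category of triples $(N',N,\delta:N'\to M_s\otimes_BN)$, where a triple corresponds to $\cone(N'\otimes E_s\to N\otimes E)$. The functor $\chi_{\leq s}$ takes a triple to the cone of $(\lambda\otimes\id)\delta$. Hence $\Nscr$ is the category of $B$-modules $N$ equipped with a section $\delta$ of $\lambda\otimes N$.

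Put $j=j(s)$, and write
\begin{equation*}
\delta=u_j\otimes1+\sum_{i\neq j}u_i\otimes t_i+v\otimes w.
\end{equation*}
This identifies $\Nscr$ with the category of modules over the free associative dg algebra
\begin{equation*}
T=B\{t_i,w\},\qquad dt_i=0,\qquad dw=-e_j-\sum_{i\neq j}e_it_i,
\end{equation*}
where $|t_i|=0$ and $|w|=|e_j|+1$. The forgetful functor is $\chi_{<s}$, and the $T$-modules that are perfect over $B$ are the images of the caps of height $s$.

\emph{Step 4: finite-dimensional modules.} The algebra $T_k=k\otimes_BT$ is free with zero differential, so it is graded hereditary. Consequently, every dg $T_k$-module is equivalent to its homology, and the cone of a map of graded modules is the sum of its cokernel and its shifted kernel. The graded modules that lie in the localizing subcategory $\overline\Kscr_k$ are therefore closed under kernels, cokernels, and images, as in~\cite{krause-stovicek}.

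For a $T$-module $W$, put $H(W)=\Hoh_*(k\otimes_BW)$. Let $W\in\overline\Kscr$, and write it as a filtered colimit of compact objects $P_\alpha$ of $\Dscr/\Gscr_s$. Then $W=\colim\Gamma P_\alpha$, where $\Gamma$ is the coreflection into $\overline\Kscr$. Let $N_\alpha$ be the image of $H(\Gamma P_\alpha)\to H(W)$. Each $N_\alpha$ lies in $\overline\Kscr_k$, and their directed union is $H(W)$. Each is finite-dimensional, because $\chi_{<s}(\Gamma P_\alpha)\to\chi_{<s}(W)$ factors through the perfect module $\chi_{<s}(P_\alpha)$.

We now lift the $N_\alpha$ to $T$. A semi-free $T$-module has the form $B\otimes_kU$ as a graded $B$-module. Each $B$-linear operator $a$ on it has components $a^0:U\to U$ and $a':U\to V\otimes_kU$. Since $V^2=0$, the $V$-components of the identities $d^2=0$, $[d,t_i]=0$, and $[d,w]=-e_j-\sum e_it_i$ are
\begin{gather*}
[d^0,d']=0,\qquad [d',t_i^0]+[d^0,t_i']=0,\\
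[d',w^0]+[d^0,w']=-e_j-\sum e_it_i^0,
\end{gather*}
where the brackets are graded commutators. So $d'$ induces an operator $\partial:H(W)\to V\otimes_kH(W)$ satisfying
\begin{equation}\label{eq:partial}
[\partial,t_i]=0,\qquad[\partial,w]=-e_j-\sum e_it_i.
\end{equation}
The same computation shows that the map on $H$ induced by a map of $T$-modules commutes with $\partial$. In particular, $\partial N_\alpha\subseteq V\otimes_kN_\alpha$.

Let $\widetilde N_\alpha$ be $B\otimes_kN_\alpha$ with differential $\partial$, which squares to zero because $V^2=0$. By~\eqref{eq:partial} it is a dg $T$-module. Filtering $N_\alpha$ by degree shows that it is semi-free of finite rank over $B$, and $k\otimes_B\widetilde N_\alpha=N_\alpha$. Hence $\widetilde N_\alpha$ is the image of a cap, and $\langle\widetilde N_\alpha\rangle=\langle N_\alpha\rangle\subseteq\overline\Kscr$. Finally, $W\in\langle k\otimes_BW\rangle=\langle H(W)\rangle$, which is contained in the localizing subcategory generated by the $\widetilde N_\alpha$.
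\end{proof}
\end{proposition}

\begin{proposition}\label{prop:holds}
The category $\Cscr(B,e)$ satisfies the telescope hypothesis.
\begin{proof}
Let $\Kscr$ be a smashing subcategory, with localization functor $L$. Let $\Jscr_n$ be the ideal of maps $\varphi$ in $\Dscr^\cc$ with $L\iota_n\varphi=0$. By the definition of $\Phi_n$, we have $\Jscr_n\subseteq\Jscr_{n+1}$, and $\rho_{r,p}\Jscr_n\subseteq\Jscr_{n+1}$ for $p<r$ in $F_n$. So $\Jscr=\bigcup_n\Jscr_n$ is an ideal that is stable under every $\rho_{r,p}$.

It is also idempotent. Indeed, let $\varphi\in\Jscr_n$. As $\Jscr_\Kscr$ is idempotent, $\Phi_{m-1}\cdots\Phi_n\varphi$ is a composite of two maps in $\Jscr_m$ for some $m>n$, and $\varphi$ is a summand of this map.

By Lemma~\ref{lem:krause}(1), the telescopes of $\Jscr$ generate a smashing subcategory $\Kscr_0\subseteq\Dscr$, which is stable under the $\rho_{r,p}$. By Proposition~\ref{prop:caps}, $\Kscr_0$ is generated by a set $\Sigma$ consisting either of caps or of all of the $E_q$. We claim that $\iota_nZ\in\Kscr$ for all $Z\in\Sigma$ and all $n$.

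We first prove this for large $n$. Consider the functor
\begin{equation*}
\Psi(W)=\colim_m\Hoh_*\Hom(\iota_mZ,L\iota_mW)
\end{equation*}
on $\Dscr$. The transition maps come from the inclusion $\iota_{m+1}Z\to\iota_mZ$ and the projection $\iota_mW\to\iota_{m+1}W$ given by the summand $\id$ of $\Phi_m$. The functor $\Psi$ is homological, preserves coproducts, and kills $\Jscr$. So it vanishes on $\Kscr_0$, and $\Psi(Z)=0$. The units $\iota_mZ\to L\iota_mZ$ define an element of $\Psi(Z)$. They therefore vanish for all large $m$, which means that $\iota_mZ\in\Kscr$.

Now fix $n$, and take $m\geq n$ large. Suppose that $Z=Z_p$ is a cap of height $q$; we may assume that $p,q\in F_m$. By~\eqref{eq:caps}, $\Phi_m\cdots\Phi_nZ$ is a finite sum of objects $Z_{p'}$ with $p'\in F_m$ and $p'<q$. Each of these is the summand $\rho_{q,p'}Z$ of $\Phi_mZ$.

Suppose instead that $Z=E_q$; we may assume that $q\in F_m$ and $q<r=\max F_m$. Then $\Phi_m\cdots\Phi_nZ$ is a finite sum of objects $E_{p'}$ with $p'\in F_m$ and $p'<r$. Each of these is the summand $\rho_{r,p'}Z$ of $\Phi_mZ$.

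In both cases, applying $\iota_{m+1}$ shows that $\iota_nZ$ is a finite sum of summands of $\iota_mZ$. This proves the claim.

Every map in $\Jscr_\Kscr$ has the form $\iota_n\varphi$ with $\varphi\in\Jscr$. The map $\varphi$ factors through an object of $\Kscr_0=\langle\Sigma\rangle$, and hence through an object of the thick subcategory generated by $\Sigma$. By the claim, $\iota_n\varphi$ factors through an object of $\Kscr^\cc$. So $\Kscr$ is finite by Lemma~\ref{lem:krause}(2).
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
If the classes are independent, the hypothesis fails by Proposition~\ref{prop:fails}. If they are dependent, it holds for $\Cscr(A,e)_{A_\infty}\we\Cscr(B,e)$ by Proposition~\ref{prop:holds}, and hence for $\Cscr(A,e)$ by Lemma~\ref{lem:indperfect}.
\end{proof}

\section{The converse}\label{sec:converse}

Together with Theorem~\ref{thm:localglobal}, the next result proves Theorem~\ref{thm:main}.

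\begin{theorem}\label{thm:converse}
Let $f:Y\to X$ be a morphism of noetherian schemes, and suppose that no admissible point of $Y$ lies over $x\in X$. Then there is a compactly generated $X$-linear category $\Cscr$ such that $\Cscr_Y$ satisfies the linear telescope hypothesis and $\Cscr$ does not. The fibers of $\Cscr$ at the points other than $x$ are zero.
\begin{proof}
Let $R=\Oscr_{X,x}$, with residue field $k$. We will choose $\Cscr$ to be linear over an $R$-algebra $A$ with bounded homology and $\Hoh_0(A)=k$. All of its localizing subcategories are then $X$-linear, and its fibers away from $x$ vanish. If $f(y)\neq x$, then $k\otimes_{\Oscr_X}k(y)=0$, so $\Cscr_{\Kos(y)}=0$. By Proposition~\ref{prop:points} applied to $Y$, it suffices to arrange that the telescope hypothesis fails for $\Cscr$ and holds for $\Cscr_{\Kos(y)}$ whenever $f(y)=x$.

If $f^{-1}(x)$ is empty, take $A=k$, and let $\Cscr$ be the derived category of Keller's $k$-algebra~\cite{keller}. Otherwise $k$ has characteristic zero. Let $R_\infty\we k\oplus V$ be a Koszul closure of $\Kos(R)$, and choose cycles in $R_\infty$ that represent a homogeneous basis of $V$.

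Consider pairs $(A,e)$, where $A\subseteq R_\infty$ is a finite Koszul subextension containing $\Kos(R)$, and $e$ is a non-empty finite set of the chosen cycles, all lying in $A$. Say that a pair \emph{degenerates} at $y\in f^{-1}(x)$ if $e$ becomes linearly dependent over $k(y)$ in the homology of a Koszul closure of $A\otimes_R\Oscr_{Y,y}$. By the extension property, this does not depend on the closure, and it is inherited by larger pairs. We claim that a single pair degenerates at every point of $f^{-1}(x)$.

Fix such a point $y$. Lemma~\ref{lem:dichotomy}(2) gives a linear relation, which involves only finitely many variables. So there are a pair $(A,e)$, a finite Koszul extension $D$ of $A\otimes_R\Oscr_{Y,y}$, and elements $c_i\in\Oscr_{Y,y}$, one of them equal to $1$, such that $\sum c_ie_i$ is a boundary in $D$.

These data are defined over an affine open neighborhood $\Spec O$ of $y$ in $Y\times_X\Spec R$. The variables of $D$ in degree one then kill elements of the prime $\pfrak\subset O$ corresponding to $y$. For any $y'\in V(\pfrak)$, localizing gives a Koszul extension of $A\otimes_R\Oscr_{Y,y'}$ in which the same relation holds. So $(A,e)$ degenerates on a non-empty open subset of the closure of $y$ in $f^{-1}(x)$. Any finitely many pairs are contained in a common one, so the claim follows by noetherian induction.

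Take such a pair, and put $\Cscr=\Cscr(A,e)$. Since $R_\infty$ is a Koszul closure of $A$ in which $e$ is independent, $\Cscr$ fails the telescope hypothesis by Theorem~\ref{thm:test}. For $y\in f^{-1}(x)$, the cdga $A'=A\otimes_R\Kos(y)$ has bounded homology and $\Hoh_0(A')=k(y)$. A Koszul closure of $A'$ is also one of $A\otimes_R\Oscr_{Y,y}$. By the same theorem, $\Cscr_{\Kos(y)}\we\Cscr(A',e)$ satisfies the telescope hypothesis.
\end{proof}
\end{theorem}

\begin{corollary}\label{cor:fibers}
For a noetherian scheme $X$, the following are equivalent.
\begin{enumerate}
\item The local ring $\Oscr_{X,x}$ is regular whenever $k(x)$ has characteristic zero.
\item Telescopy descends along every surjection onto $X$.
\item Telescopy descends along every surjection of finite type onto $X$.
\item A compactly generated $X$-linear category satisfies the linear telescope hypothesis whenever all of its fibers satisfy the telescope hypothesis.
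\end{enumerate}
\begin{proof}
Under (1), every point of every $X$-scheme is admissible by Proposition~\ref{prop:admissible}(1). So Theorem~\ref{thm:localglobal} gives (2), (3), and (4).

Suppose that $x$ is a singular point of characteristic zero. Then $\Oscr_{X,x}\to k(x)$ is not admissible, by Proposition~\ref{prop:admissible}(2). Theorem~\ref{thm:converse} for $\Spec k(x)\to X$ shows that (4) fails. Let $Z$ be the closure of $x$ with its reduced structure. The same theorem for $Z\sqcup(X\setminus Z)\to X$ shows that (2) and (3) fail.
\end{proof}
\end{corollary}

\begin{example}
Let $Y\to X$ be a surjection of noetherian schemes with $Y$ regular. By Proposition~\ref{prop:admissible}, telescopy descends along it if and only if $X$ is regular at its points of characteristic zero. So it descends along the normalization of a nodal or cuspidal curve over a field $k$ exactly when $k$ has positive characteristic.

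The same is true of $\Spec k\to\Spec k[\epsilon]/(\epsilon^2)$. In characteristic zero, an explicit counterexample is $\Cscr(A,e)$, where $A$ is the Koszul algebra with $d\xi=\epsilon$ and $e$ is the single cycle $\epsilon\xi$. Indeed, $A$ is already odd, the class of $\epsilon\xi$ is non-zero, and this cycle vanishes after base change to $k$.
\end{example}

Proposition~\ref{prop:points} relies on noetherian induction, and we have no substitute for it in general. This leaves the following case untreated.

\begin{question}\label{q:fpqc}
For which non-noetherian schemes $X$ does telescopy descend along every fpqc cover of $X$?
\end{question}

\end{document}
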